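\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\PP}{\mathcal P}

\title[Complete fibrations with unique path lifting]{Completely metrizable fibrations with unique path lifting over a Peano continuum are classified by their fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55R05; Secondary 57M10, 54E52}

\begin{document}

\begin{abstract}
Let $X$ be a connected and locally path-connected Polish space, such as a Peano continuum. We consider fibrations $p:E\rightarrow X$ with unique path lifting for which $E$ is path connected and either completely metrizable or compact Hausdorff, but need not be locally path connected. We show:
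(1) The subgroup $H=p_\#\pi_1(E)$ determines $E$ up to homeomorphism over $X$;
(2) The lifting criterion holds for maps defined on $E$, with respect to all fibrations with unique path lifting and regular total space;
(3) A subgroup occurs if and only if its coset space, in the completely regular modification of the quotient topology, is Polish and contains no arc;
(4) If $H$ is normal, then $p$ is the orbit map of a free action of a Polish group, and it is an inverse limit of finite coverings when $E$ is compact;
(5) Over one 2-dimensional Peano continuum of trivial shape, every homogeneous compactum with infinitely many components and no arcs occurs as a fiber.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite[Chapter 2]{S}, Spanier carries a large part of covering space theory over to (Hurewicz) fibrations with unique path lifting. For example, such a fibration $u:(Y,y)\rightarrow (B,b)$ has the following property whenever the space $Z$ is connected and locally path connected \cite[2.4.5]{S}:
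\begin{equation}\tag{$\mathcal L$}\label{L}
\parbox{4.1in}{\em A map $g:(Z,z)\rightarrow (B,b)$ lifts to a unique map $(Z,z)\rightarrow (Y,y)$, provided that $g_\#\pi_1(Z,z)\leqslant u_\#\pi_1(Y,y)$.}
\end{equation}
The classification by subgroups does not carry over. Its proof applies (\ref{L}) to a total space, and the total spaces in question often fail to be locally path connected.

Throughout, $(X,\ast)$ is a connected and locally path-connected Polish (i.e., separable and completely metrizable) space. By a {\em lifting space} we mean a fibration $p:(E,e)\rightarrow (X,\ast)$ with unique path lifting and path-connected $E$. Its {\em group} is $p_\#\pi_1(E,e)$ and its {\em fiber} is $p^{-1}(\ast)$. Two lifting spaces are {\em equivalent} if there is a pointed homeomorphism between them over $X$.

Already over the circle, the real line and a path component of a solenoid are inequivalent metrizable lifting spaces with the same group. Conner, Herfort and Pave\v{s}i\'c \cite[\S2]{CHP2} single out the lack of local path connectivity as the main obstruction to a classification; see also \cite{CHP1} and \cite[Remark 5.1]{BF}. Nor can the problem be reduced to covering spaces: Brazas and Fischer \cite{BF} constructed a Peano continuum $\mathbb{T}$ whose universal lifting space is not a path component of an inverse limit of coverings. However, a path component of a solenoid carries no complete metric, which suggests the following question.

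\begin{question}\label{question}
Is a lifting space with completely metrizable (or compact Hausdorff) total space determined by its group? Which groups occur?
\end{question}

We show that the answer to the first question is ``yes'', and we settle the second (Theorem~\ref{main}). Less than completeness is needed. Call a lifting space {\em Baire} if its fiber is a regular space that is nonmeager in itself. Since fibers are closed, this holds if the total space is completely metrizable or locally compact Hausdorff. We prove that the total space of a Baire lifting space can serve as $Z$ in (\ref{L}) whenever $Y$ is regular. The Baire lifting spaces then correspond bijectively to the subgroups $H$ for which a certain coset space $F_H$, defined in \S\ref{category}, is nonmeager and has no nonconstant path. The same argument gives (\ref{L}) for every path-connected homogeneous Polish space $Z$ (Corollary~\ref{homog}).

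The closest earlier results are these. Conner, Herfort, Kent and Pave\v{s}i\'c showed that path-connected inverse limits of coverings of a Peano continuum are determined by their groups \cite{CHKP1}; see also \cite[Theorem 4.5]{CHKP2}. Brazas and Mitra \cite{BM} classified the maps with continuous unique path lifting by their coset spaces in the quotient topology. Their classification is up to weak equivalence, and it is up to homeomorphism among total spaces that are quotients of their own based path spaces. Over locally contractible bases with residually finite fundamental group, the inverse limits of finite normal coverings are characterized in \cite{CHP2} by conditions which include transitivity of the deck group and a profinite continuity of the monodromy.

Even compact lifting spaces go well beyond these classes. By attaching finitely many cells to two copies of $\mathbb{T}$, we obtain a Peano continuum $\mathbb{X}$ with no nontrivial connected covering, over which every homogeneous compactum with infinitely many components and no arcs is the fiber of a compact lifting space (Theorem~\ref{fibers}). Also, a compact lifting space need not be a quotient of its based path space (Remark~\ref{notquotient}). On the other hand, a compact lifting space with normal group is always an inverse limit of finite coverings (Corollary~\ref{compact}).

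Our method is Baire category, in the spirit of the theorems of Pettis \cite[9.9]{K} and Effros \cite{Ef}. Those theorems concern Polish groups. Here the place of the group is taken by the loop space, which is Polish but is not a group.

\section{Recovering a lifting space from its fiber}

\noindent Let $\PP$ be the space of paths in $X$ that start at $\ast$, and let $\Omega\subseteq \PP$ be the subspace of loops. Both are Polish in the compact-open topology. We write $\alpha^-$ for the reverse of a path $\alpha$. Since $X$ is connected and locally path connected, the endpoint map $\ev:\PP\rightarrow X$ is an open surjection.

Let $p:(E,e)\rightarrow (X,\ast)$ be a lifting space with fiber $F$. For $y\in E$ and a path $\alpha$ starting at $p(y)$, let $y\alpha$ be the endpoint of the lift of $\alpha$ that starts at $y$. This point depends only on $y$ and the path class $[\alpha]$, and it is a continuous function of $(y,\alpha)$ \cite[2.7.8]{S}. So $\pi_1(X,\ast)$ acts transitively on $F$ from the right, and the stabilizer of $e$ is the group of~$p$. The space $F$ contains no nonconstant path and is therefore $T_1$.

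We call a right action of $\pi_1(X,\ast)$ on a space $F$ {\em continuous} if the induced map $F\times\Omega\rightarrow F$ is continuous.

\begin{lemma}\label{extend}
Let $E$ and $E'$ be lifting spaces with fibers $F$ and $F'$. Every continuous equivariant map $\phi:F\rightarrow F'$ extends to a continuous map $E\rightarrow E'$ over $X$. If $\phi$ is a homeomorphism, so is the extension.
\end{lemma}

\begin{proof}
The map $(y,\gamma)\mapsto (y\gamma,\gamma)$ is a homeomorphism from $F\times \PP$ onto the pullback $\{(z,\gamma)\in E\times \PP\mid p(z)=\gamma(1)\}$, with inverse $(z,\gamma)\mapsto (z\gamma^-,\gamma)$. Pullbacks of open surjections are open surjections. Hence $(y,\gamma)\mapsto y\gamma$ is an open map of $F\times\PP$ onto $E$. The function $y\gamma\mapsto \phi(y)\gamma$, which is well defined by equivariance, is therefore continuous. For the last claim, extend $\phi^{-1}$ as well.
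\end{proof}

\begin{proposition}\label{build}
Let $F$ be a separable metrizable space without nonconstant paths, on which $\pi_1(X,\ast)$ acts continuously and transitively. Then $F$, with this action, is the fiber of a lifting space $p:E\rightarrow X$. The space $E$ is separable and metrizable. It is Polish if $F$ is Polish, and it is compact if $F$ and $X$ are compact.
\end{proposition}

\begin{proof}
Declare $(y,\gamma)\sim(y',\gamma')$ in $F\times\PP$ if $\gamma(1)=\gamma'(1)$ and $y'=y[\gamma\cdot(\gamma')^-]$. Let $m:F\times\PP\rightarrow E$ be the quotient map and put $p(m(y,\gamma))=\gamma(1)$.

On $R=\{(y,\gamma,\gamma')\mid \gamma(1)=\gamma'(1)\}$, consider the continuous maps $r_1(y,\gamma,\gamma')=(y,\gamma)$ and $r_2(y,\gamma,\gamma')=(y[\gamma\cdot(\gamma')^-],\gamma')$. The first is open, being a pullback of $\ev$. The saturation of a set $O\subseteq F\times\PP$ equals $r_1(r_2^{-1}(O))$. Hence $m$ is open.

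It follows that $m\times id$ restricts to an open surjection
\[\{(y,\gamma,\alpha)\mid \gamma(1)=\alpha(0)\}\longrightarrow\{(z,\alpha)\in E\times X^{[0,1]}\mid p(z)=\alpha(0)\}.\]
So the formula $m(y,\gamma)\alpha=m(y,\gamma\cdot\alpha)$ defines a continuous function of $(z,\alpha)$. With $\alpha_t(s)=\alpha(st)$, the path $t\mapsto z\alpha_t$ is a lift of $\alpha$ that starts at $z$ and depends continuously on $(z,\alpha)$. Thus $p$ is a fibration \cite[2.7.8]{S}. The restriction $m:F\times\Omega\rightarrow p^{-1}(\ast)$ is open, so that $m(y,\gamma)\mapsto y[\gamma]$ is a continuous equivariant map $p^{-1}(\ast)\rightarrow F$. Its inverse is $y\mapsto m(y,c)$, where $c$ is the constant loop. All fibers of $p$ are therefore homeomorphic to $F$, and $p$ has unique path lifting \cite[2.2.5]{S}. By transitivity, $E$ is path connected.

The space $E$ is second countable, because $m$ is open, and it is $T_1$, because its fibers are closed and $T_1$. To see that it is regular, let $O$ be an open neighborhood of $m(y,\gamma)$. Choose open sets $V_0\ni y$ and $W_0\ni\gamma$ with $m(\cl(V_0)\times W_0)\subseteq O$. Next, choose open sets $V\ni y$ and $W_1\subseteq W_0$ with $\gamma\in W_1$, such that $v[\beta\cdot(\beta')^-]\in V_0$ for all $v\in V$ and all $\beta,\beta'\in W_1$ with $\beta(1)=\beta'(1)$. Finally, choose an open set $W\subseteq W_1$ with $\gamma\in W$ and $\cl(\ev(W))\subseteq\ev(W_1)$. Every point $z'$ in the closure of $m(V\times W)$ has the form $m(y',\gamma')$ with $\gamma'\in W_1$. For each open $V'\ni y'$, the open set $m(V'\times W_1)$ meets $m(V\times W)$, so that $V'$ meets $V_0$. Hence $y'\in\cl(V_0)$ and $z'\in O$. So $E$ is regular, and thus metrizable.

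If $F$ is Polish, then so is $E$, as a metrizable open image of the Polish space $F\times\PP$ \cite[8.19]{K}. If $X$ is compact, there is a surjective path $\gamma\in\PP$, and $E=m(F\times\{\gamma_t\mid 0\leqslant t\leqslant 1\})$. This gives the last claim.
\end{proof}

\section{Baire category and the coset space $F_H$}\label{category}

\noindent We say that a set $S$ is {\em comeager in} an open set $O$ if $O\setminus S$ is meager. In a Hausdorff space, every continuous image of a Polish space is obtained from closed sets by the Souslin operation. It therefore has the {\em Baire property}: it differs from an open set by a meager set \cite[29.14]{K}.

\begin{lemma}\label{auto}
Let $\theta:P\rightarrow F$ be a continuous surjection from a Polish space onto a nonmeager Hausdorff space. Suppose there is a transitive group $\Gamma$ of homeomorphisms of $F$ such that for each $h\in\Gamma$ there is a continuous $\widehat h:P\rightarrow P$ with $\theta\circ\widehat h=h\circ\theta$.

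{\em (a)} No nonempty open subset of $F$ is meager.

{\em (b)} A function $\phi:F\rightarrow W$ into a regular space is continuous, provided that $\phi\circ\theta$ is continuous.
\end{lemma}

\begin{proof}
(a) The space $F$ is Lindel\"of, so it is covered by countably many translates of any nonempty open set.

(b) Call $S\subseteq F$ {\em $\theta$-open} if $\theta^{-1}(S)$ is open. We claim that every $\theta$-open set is comeager in an open neighborhood of each of its points.

Let $\{B_n\}$ be a countable base for $P$. Choose open sets $O_n\subseteq F$ for which the symmetric differences $\theta(B_n)\triangle O_n$ are meager, and choose $y_0\in F$ outside all of these differences. If $S$ is $\theta$-open and $y_0\in S$, then $y_0\in\theta(B_n)\subseteq S$ for some $n$. So $y_0\in O_n$, and $S$ is comeager in $O_n$. This proves the claim at $y_0$. For $h\in\Gamma$, the set $h^{-1}(S)$ is $\theta$-open whenever $S$ is, because $\theta^{-1}(h^{-1}(S))=\widehat h^{-1}(\theta^{-1}(S))$. By transitivity, the claim holds at every point.

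Now let $y\in F$ and let $U$ be a neighborhood of $\phi(y)$. Choose an open $V$ with $\phi(y)\in V\subseteq\cl(V)\subseteq U$. The sets $S=\phi^{-1}(V)$ and $S'=\phi^{-1}(W\setminus\cl(V))$ are disjoint and $\theta$-open. Let $O$ be an open neighborhood of $y$ in which $S$ is comeager. If there were a point $y'\in O\cap S'$, then $S'$ would be comeager in an open set $O'\ni y'$, and $O\cap O'$ would be meager, contrary to (a). Hence $\phi(O)\subseteq\cl(V)\subseteq U$.
\end{proof}

\begin{lemma}\label{metrizable}
If $\pi_1(X,\ast)$ acts continuously and transitively on a nonmeager regular $T_1$ space $F$, then $F$ is separable and metrizable.
\end{lemma}

\begin{proof}
Let $\theta:\Omega\rightarrow F$ be an orbit map, let $\{B_n\}$ be a countable base for $\Omega$, and put $K_n=\cl(\theta(B_n))$. The boundary of each $K_n$ is nowhere dense, so some $y_0\in F$ lies in none of these boundaries. By regularity, each neighborhood of $y_0$ contains some $K_n$ with $y_0\in K_n$, and then $y_0$ is interior to $K_n$. Thus $y_0$ has a countable base $\{V_k\}$ of open neighborhoods.

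Let $D\subseteq\Omega$ be countable and dense. Given an open set $O\subseteq F$ and $y=y_0[\alpha]\in O$, choose $k$ and an open set $W\ni\alpha$ such that $V_k[\beta]\subseteq O$ for all $\beta\in W$. The set $\{\beta\in W\mid y[\beta^-]\in V_k\}$ is open and contains $\alpha$, so it contains some $\beta\in D$. Then $y\in V_k[\beta]\subseteq O$. Hence the sets $V_k[\beta]$ with $\beta\in D$ form a countable base for $F$, and Urysohn's metrization theorem applies.
\end{proof}

For $H\leqslant\pi_1(X,\ast)$, let $F_H$ be the set of right cosets of $H$ and define $\theta_H:\Omega\rightarrow F_H$ by $\theta_H(\alpha)=H[\alpha]$. Give $F_H$ the weakest topology that makes continuous every $\psi:F_H\rightarrow\mathbb{R}$ for which $\psi\circ\theta_H$ is continuous. This is the finest completely regular topology contained in the quotient topology; it need not be $T_1$. Concatenation with a fixed loop, on either side, is a continuous self-map of $\Omega$. Consequently, $\pi_1(X,\ast)$ acts on $F_H$ by homeomorphisms, and $\alpha\mapsto y[\alpha]$ is continuous for each $y\in F_H$.

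\begin{lemma}\label{joint}
If $F_H$ is nonmeager, then the action of $\pi_1(X,\ast)$ on $F_H$ is continuous.
\end{lemma}

\begin{proof}
Let $\psi:F_H\rightarrow\mathbb{R}$ be continuous. It suffices to show that the separately continuous function $\Psi(y,\alpha)=\psi(y[\alpha])$ is continuous. We begin with the argument of Calbrix and Troallic \cite{CT}. Let $\{B_n\}$ be a countable base for $\Omega$. The sets
\[D_{n,k}=\{y\in F_H\mid |\Psi(y,\alpha)-\Psi(y,\beta)|\leqslant 1/k \mbox{ for all }\alpha,\beta\in B_n\}\]
are closed, so some $y_0\in F_H$ lies on none of their boundaries. Given $\alpha$ and $k$, there is an $n$ with $\alpha\in B_n$ and $y_0\in D_{n,k}$. Then $D_{n,k}\times B_n$ is a neighborhood of $(y_0,\alpha)$ on which
\[|\Psi(y,\beta)-\Psi(y_0,\alpha)|\leqslant 1/k+|\Psi(y,\alpha)-\Psi(y_0,\alpha)|.\]
Hence $\Psi$ is continuous at every point of $\{y_0\}\times\Omega$. For $\delta\in\Omega$, the identity $\Psi(y,\alpha)=\Psi(y[\delta^-],\delta\cdot\alpha)$ now gives continuity at every point of $\{y_0[\delta]\}\times\Omega$. Since the action is transitive, $\Psi$ is continuous.
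\end{proof}

\section{The space $\mathbb{X}$ and the homomorphism $\rho$}

\noindent This section is needed only for the examples. We call a homomorphism from a fundamental group to a topological group {\em continuous} if it is continuous as a function on the loop space.

\begin{lemma}\label{local}
Suppose $X$ is obtained from a disjoint union of finitely many Peano continua $A_i$ by attaching finitely many cells. A homomorphism $\rho$ from $\pi_1(X,\ast)$ to a topological group is continuous if it induces a continuous homomorphism on each $\pi_1(A_i)$.
\end{lemma}

\begin{proof}
Let $\alpha_k\rightarrow\alpha$ in $\Omega$. Choose $0=t_0<\cdots<t_n=1$ such that each $\alpha([t_{j-1},t_j])$ lies in an open set $U_j$ which either is contractible or deformation retracts onto some $A_i$. Join $\alpha(t_j)$ to $\alpha_k(t_j)$ by paths whose diameters tend to $0$, taking constant paths for $j=0,n$. Using these, we extend $\alpha_k|_{[t_{j-1},t_j]}$ to a path $\beta_{k,j}$ from $\alpha(t_{j-1})$ to $\alpha(t_j)$. It lies in $U_j$ for large $k$, and it converges to a reparametrization of $\alpha|_{[t_{j-1},t_j]}$.

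Fix paths $\gamma_j$ from $\ast$ to $\alpha(t_j)$, constant for $j=0,n$. Then $[\alpha_k]$ is the product of the $n$ classes $[\gamma_{j-1}\cdot\beta_{k,j}\cdot\gamma_j^-]$. If $U_j$ is contractible, the $j$th class eventually equals the corresponding class for $\alpha$. Otherwise, the retraction represents it, up to fixed factors on both sides, by a convergent sequence of loops in $A_i$. In both cases its image under $\rho$ converges to that of the corresponding class for $\alpha$. Hence $\rho[\alpha_k]\rightarrow\rho[\alpha]$.
\end{proof}

We recall the space of \cite{BF}. The earring $\mathbb{E}$ is a shrinking wedge of circles $C_1,C_2,\dots$, parametrized by loops $\ell_1,\ell_2,\dots$ at $\ast$. The map $f:\mathbb{E}\rightarrow\mathbb{E}$ is given by $f\circ\ell_m=\ell_{m+1}$. The space $\mathbb{T}$ is obtained from $\mathbb{E}\times[0,1]$ by identifying $(x,1)$ with $(f(x),0)$, and $\lambda$ denotes the loop $t\mapsto(\ast,t)$. The infinite cyclic covering $\overline{\mathbb{T}}$ of $\mathbb{T}$ is a union of copies $L_i$ of $\mathbb{E}\times[0,1]$, $i\in\mathbb{Z}$, where $(x,1)\in L_i$ is identified with $(f(x),0)\in L_{i+1}$. We base it at $(\ast,0)\in L_0$. Then $\pi_1(\mathbb{T},\ast)=\pi_1(\overline{\mathbb{T}},\ast)\rtimes\langle[\lambda]\rangle$.

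Write $\ell=\ell_1$. Let $\mathbb{Y}$ be obtained from $\mathbb{T}$ by attaching a circle $\mu$ at $\ast$, and then two 2-cells along the loops
\[R_1=\ell^2\mu\,\ell^2\mu^{-1}\ell^2\mu^{-1}\qquad\mbox{and}\qquad R_2=\ell\,\mu\,\ell^4\mu^{-1}\ell\,\mu^{-1}\lambda^{-1}.\]
Let $\mathbb{X}$ consist of two copies of $\mathbb{Y}$ whose basepoints are joined by an arc. This is a 2-dimensional Peano continuum.

\begin{lemma}\label{shape}
The space $\mathbb{X}$ has trivial shape, and every connected covering of $\mathbb{X}$ is a homeomorphism.
\end{lemma}

\begin{proof}
Collapsing the circles $C_m$ with $m>n$ turns $f$ into a self-map $f_n$ of $C_1\cup\cdots\cup C_n$ whose $n$th iterate is constant. So the mapping torus of $f_n$ is homotopy equivalent to the circle $\lambda$, and $\ell$ is null-homotopic in it. Attaching the same cells as before gives a finite complex $\mathbb{Y}_n$. It is contractible, because deleting $\ell$ reduces $R_1$ and $R_2$ to $\mu^{-1}$ and $\mu^{-1}\lambda^{-1}$. Since $\mathbb{Y}=\varprojlim\mathbb{Y}_n$, the space $\mathbb{X}$ is an inverse limit of contractible finite complexes.

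The group $\pi_1(\mathbb{T},\ast)$ is generated by $[\lambda]$ and the loops in $\mathbb{E}$, and the latter act trivially on the fiber of every covering \cite[Lemmas 2.3 \& 2.4]{BF}. By $R_1$ and $R_2$, so do $\mu$ and $\lambda$ in every covering of $\mathbb{Y}$. The second claim follows.
\end{proof}

\begin{lemma}\label{rho}
There is a continuous epimorphism $\rho:\pi_1(\mathbb{Y},\ast)\rightarrow SL_2(\mathbb{Q}_2)$, where $\mathbb{Q}_2$ is the field of $2$-adic numbers.
\end{lemma}

\begin{proof}
For $j\in\mathbb{Z}$, define a map $\omega_j:\overline{\mathbb{T}}\rightarrow\mathbb{R}/\mathbb{Z}$ by sending $(\ell_m(s),t)\in L_i$ to $s$ if $m=i+j+1$, and to $0$ otherwise. This respects the identifications. For a loop $\beta$ in $\overline{\mathbb{T}}$, put
\[\sigma(\beta)=\tfrac12\sum_{j\in\mathbb{Z}}4^j\deg(\omega_j\circ\beta)\in\mathbb{Q}_2.\]
There is an $N$ such that all loops near $\beta$ lie in $\bigcup_{i\leqslant N}L_i$, and for these loops the terms with $j<-N$ vanish. The degrees are locally constant integers, so the series converges locally uniformly. Thus $\sigma$ is a continuous homomorphism on $\pi_1(\overline{\mathbb{T}},\ast)$, with $\sigma(\ell)=\frac12$. Conjugation $\beta\mapsto\lambda\beta\lambda^{-1}$ shifts each $L_i$ to $L_{i+1}$, and so it divides $\sigma$ by $4$. The infinite concatenations $\ell_1^{a_1}\cdot\ell_2^{a_2}\cdots$ realize all values in $\frac12\mathbb{Z}_2$. Hence $\sigma$ is onto.

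Consider the matrices
\[A(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad D=\begin{pmatrix}1/2&0\\0&2\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
Since $DA(t)D^{-1}=A(t/4)$, the formula $\rho([\beta][\lambda]^k)=A(\sigma(\beta))D^k$ defines a homomorphism on $\pi_1(\mathbb{T},\ast)$. It is continuous, because $k$ is locally constant on the loop space and paths lift continuously to $\overline{\mathbb{T}}$. Put $\rho[\mu]=J$. For $t\neq0$ we have
\[A(t)\,JA(1/t)J^{-1}A(t)\,J^{-1}=\begin{pmatrix}t&0\\0&1/t\end{pmatrix}.\]
The cases $t=1$ and $t=\frac12$ show that $\rho[R_1]=\rho[R_2]=1$. So $\rho$ is defined on $\pi_1(\mathbb{Y},\ast)$, and it is continuous by Lemma~\ref{local}. Its image contains $J$ and all $A(t)$, which generate $SL_2(\mathbb{Q}_2)$.
\end{proof}

\section{Main theorem}

\noindent For Baire lifting spaces, the homogeneity of the fiber makes up for the missing local path connectivity:

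\begin{theorem}\label{main}$ $

{\em (a)} Let $p:(E,e)\rightarrow(X,\ast)$ be a Baire lifting space with group $H$, and let $p':(E',e')\rightarrow(X,\ast)$ be a lifting space with regular fiber and group $H'\geqslant H$. Then there is a unique map $\Phi:(E,e)\rightarrow(E',e')$ with $p'\circ\Phi=p$. In particular, two Baire lifting spaces are equivalent if and only if they have the same group.

{\em (b)} If $Z$ is the total space of a Baire lifting space, then {\em(\ref{L})} holds for every fibration $u:Y\rightarrow B$ with unique path lifting and regular $Y$.

{\em (c)} A subgroup $H\leqslant\pi_1(X,\ast)$ is the group of a Baire lifting space if and only if $F_H$ is nonmeager and contains no nonconstant path. In that case the fiber is $F_H$ and the total space is separable and metrizable. The total space is Polish if and only if $F_H$ is, and it is compact if and only if $F_H$ and $X$ are.
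\end{theorem}

\begin{proof}
Let $F$ be the fiber of a Baire lifting space $p:(E,e)\rightarrow(X,\ast)$ with group $H$, and define $\theta:\Omega\rightarrow F$ by $\theta(\alpha)=e\alpha$. The space $F$ is regular and $T_1$. Each homeomorphism $y\mapsto y\beta$ of $F$ is covered by the map $\alpha\mapsto\alpha\cdot\beta$ of $\Omega$. So Lemma~\ref{auto} applies to $\theta$.

(a) Since $H\leqslant H'$, the rule $\phi(e\alpha)=e'\alpha$ defines an equivariant function from $F$ to the fiber of $p'$, and $\phi\circ\theta$ is continuous. By Lemma~\ref{auto}, $\phi$ is continuous, and Lemma~\ref{extend} extends it to $\Phi$. Uniqueness follows from unique path lifting. If $p'$ is Baire and $H=H'$, we obtain maps in both directions, and they are mutually inverse by uniqueness.

(b) All fibers of a lifting space are homeomorphic, so we may choose basepoints such that $(Z,z)=(E,e)$. Let $g$ be as in (\ref{L}), and let $E'$ be the path component of $(e,y)$ in $\{(v,w)\in E\times Y\mid g(v)=u(w)\}$. The projection $E'\rightarrow E$ is a fibration with unique path lifting, hence so is the composition $p':E'\rightarrow E\rightarrow X$. By the assumption on $g_\#$, every loop at $e$ lifts to a loop at $(e,y)$. Thus $p'$ has group $H$. Its fiber is regular, as a subspace of $F\times Y$. By (a), there is a map $\Phi:E\rightarrow E'$ over $X$, and by uniqueness its first coordinate is $id_E$. Its second coordinate is then a lift of $g$, which is unique because $E$ is path connected.

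(c) Given $p$ as above, identify the sets $F$ and $F_H$, so that $\theta=\theta_H$. By Lemma~\ref{metrizable}, $F$ is separable and metrizable. Therefore the identity $F_H\rightarrow F$ is continuous, by the definition of $F_H$. Its inverse is continuous by Lemma~\ref{auto}. So $F_H=F$ is nonmeager and has no nonconstant path.

Conversely, suppose $F_H$ has these two properties. Then it is $T_1$, the action on it is continuous by Lemma~\ref{joint}, and it is separable and metrizable by Lemma~\ref{metrizable}. Proposition~\ref{build} provides a lifting space with fiber $F_H$, whose group at the coset $H$ is $H$. By (a), it is the only Baire lifting space with this group. The remaining assertions follow from Proposition~\ref{build} and the fact that the fiber is closed in the total space.
\end{proof}

\begin{corollary}\label{deck}
The group of deck transformations of a Baire lifting space with group $H$ is isomorphic to $N(H)/H$, where $N(H)$ is the normalizer of $H$ in $\pi_1(X,\ast)$.
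\end{corollary}

\begin{proof}
For $g\in\pi_1(X,\ast)$, the group at the basepoint $eg$ is $g^{-1}Hg$. By Theorem~\ref{main}(a), a deck transformation $\Phi_g$ with $\Phi_g(e)=eg$ exists exactly when $g\in N(H)$, and it is then unique. The assignment $g\mapsto\Phi_g$ is an epimorphism with kernel $H$.
\end{proof}

\begin{corollary}\label{normal}
A normal subgroup $H$ is the group of a Baire lifting space $p:E\rightarrow X$ if and only if $G=\pi_1(X,\ast)/H$, with the quotient topology from $\Omega$, is a Polish group without arcs. In that case $p$ is the orbit map of a free continuous action of $G$. If moreover $H=1$, then $p$ is universal among all lifting spaces over $X$.
\end{corollary}

\begin{proof}
If $G$ is Polish, then $F_H=G$, and Theorem~\ref{main}(c) gives one implication. For the other, let $p$ be Baire. Identify its fiber $F$ with the abstract group $G$, and let $\theta:\Omega\rightarrow F$ be as before. Right translations of $F$ are homeomorphisms, and so are left translations, by Corollary~\ref{deck}.

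Since $\Omega$ is second countable and $F$ is nonmeager, there is an $\alpha\in\Omega$ all of whose neighborhoods have nonmeager image under $\theta$. Let $S\subseteq F$ be a $\theta$-open set containing $1$. By continuity of concatenation at $\alpha\cdot\alpha^-\cdot\alpha\cdot\alpha^-$, there is an open $W\ni\alpha$ such that $A=\theta(W)$ satisfies $AA^{-1}AA^{-1}\subseteq S$. The set $A$ is comeager in a nonempty open set $O$. Fix $v\in O$. For $g\in Ov^{-1}$, both $A$ and $gA$ are comeager in the nonempty open set $O\cap gO$, so that $g\in AA^{-1}$ by Lemma~\ref{auto}(a). Thus $AA^{-1}$ is a symmetric neighborhood of $1$ in $F$ whose square lies in $S$. It follows that $F$ has the quotient topology and is a topological group.

Being separable and metrizable, $F$ is a dense subgroup of a Polish group. There it is nonmeager and has the Baire property. By Pettis' theorem \cite[9.9]{K} it is open, and hence closed. So $F$ is Polish.

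The deck action is given by $g(y\gamma)=(gy)\gamma$. It is continuous because $F\times\PP\rightarrow E$ is open, and its orbits are the fibers of the open map $p$. Finally, let $H=1$ and let $(E',e')$ be any lifting space. The function $e\alpha\mapsto e'\alpha$ is continuous on $F$, since $F$ has the quotient topology. By Lemma~\ref{extend}, it extends to a map $E\rightarrow E'$ over $X$.
\end{proof}

\begin{corollary}\label{compact}
Every lifting space with compact Hausdorff fiber and normal group is an inverse limit of finite-sheeted normal coverings of $X$.
\end{corollary}

\begin{proof}
By Corollary~\ref{normal}, the fiber is a compact metrizable group $G$ without arcs. A nontrivial compact connected group has a nontrivial one-parameter subgroup \cite[Chapter 9]{HM}, so $G$ is profinite. Write $G=\varprojlim G/N_k$ with open normal subgroups $N_1\geqslant N_2\geqslant\cdots$, and let $H_k\leqslant\pi_1(X,\ast)$ be the preimage of $N_k$.

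Fix $k$. Given $x\in X$ and a path $\gamma$ from $\ast$ to $x$, continuity provides a path-connected open $U\ni x$ with $[\gamma\cdot\delta\cdot\gamma^-]\in H_k$ for all loops $\delta$ in $U$ at $x$. Since $H_k$ is normal, it is therefore the group of a covering $E_k\rightarrow X$ \cite[2.5.13]{S}. The limit $\varprojlim E_k\rightarrow X$ is a fibration with unique path lifting \cite[Proposition 2.2]{CP}. Its fiber is $G$, with the action by right translation. So it is path connected, and Lemma~\ref{extend} identifies it with the given lifting space.
\end{proof}

The next statement also applies to spaces that are not locally connected, such as the homogeneous curve of Prajs \cite{Pr}.

\begin{corollary}\label{homog}
If $Z$ is a path-connected homogeneous Polish space, then {\em(\ref{L})} holds for every fibration $u:Y\rightarrow B$ with unique path lifting and regular $Y$.
\end{corollary}

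\begin{proof}
Let $P$ be the Polish space of paths in $Z$ that start at $z$, and put $\theta(\gamma)=\gamma(1)$. A homeomorphism $h$ of $Z$ is covered by the map $\gamma\mapsto\delta\cdot(h\circ\gamma)$, where $\delta$ is a path from $z$ to $h(z)$. Given $g$ as in (\ref{L}), the rule $\phi(\gamma(1))=y(g\circ\gamma)$ defines a function $\phi:Z\rightarrow Y$ with $u\circ\phi=g$, and $\phi\circ\theta$ is continuous. By Lemma~\ref{auto}, so is $\phi$.
\end{proof}

Normality is essential in Corollary~\ref{compact}. By Lemma~\ref{shape}, none of the lifting spaces over $\mathbb{X}$ in the following theorem factors through a nontrivial connected covering of $\mathbb{X}$. Their fibers include the Cantor set and its product with the pseudo-arc.

\begin{theorem}\label{fibers}
For a compact metrizable space $F$ with infinitely many components, the following are equivalent:

{\em (i)} $F$ is the fiber of a lifting space over some space $X$;

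{\em (ii)} $F$ is homogeneous and contains no arc;

{\em (iii)} $F$ is the fiber of a lifting space over $\mathbb{X}$ whose total space is compact and metrizable.
\end{theorem}

\begin{proof}
Only (ii)$\Rightarrow$(iii) requires proof. The projective line $\mathbb{P}$ over $\mathbb{Q}_2$ is a Cantor set on which $SL_2(\mathbb{Q}_2)$ acts continuously and transitively from the right. A homogeneous compactum is the product of a continuum and a zero-dimensional compactum \cite{AO}. For $F$, the second factor is the space of components. It is homogeneous and infinite, hence a Cantor set. So $F$ is homeomorphic to $\mathbb{P}\times F$, and it suffices to realize $\mathbb{P}\times F$.

We write homeomorphisms on the right and give homeomorphism groups the compact-open topology. Fix $v_0\in F$ and a continuous surjection $s:\mathbb{P}\rightarrow F$. By Effros' theorem \cite{Ef}, evaluation at $v_0$ is an open map of the Polish group $\Homeo(F)$ onto $F$. By the zero-dimensional selection theorem \cite{Mi}, there is a continuous family $(h_\xi)_{\xi\in\mathbb{P}}$ in $\Homeo(F)$ with $v_0h_\xi=s(\xi)$. Define $T\in\Homeo(\mathbb{P}\times F)$ by $(\xi,v)T=(\xi,vh_\xi)$.

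We have $\pi_1(\mathbb{X})=\pi_1(\mathbb{Y})\ast\pi_1(\mathbb{Y})$. With $\rho$ from Lemma~\ref{rho}, let an element $g$ of the first factor act on $\mathbb{P}\times F$ by $\rho(g)\times id$, and let an element $g$ of the second factor act by $T^{-1}(\rho(g)\times id)T$. By Lemma~\ref{local}, the resulting homomorphism to $\Homeo(\mathbb{P}\times F)$ is continuous, and hence so is the action. The orbits of the first factor are the sets $\mathbb{P}\times\{v\}$. One orbit of the second factor is the graph of $s$, and it meets all of these sets. So the action is transitive, and Proposition~\ref{build} completes the proof.
\end{proof}

\section{Some final remarks}

\begin{remark}\label{meager}
The path components of solenoids show that Theorem~\ref{main}(a) fails for meager fibers, and we do not classify such lifting spaces. They cannot always be avoided: no simply connected lifting space over $\mathbb{E}$ or $\mathbb{T}$ is Baire.

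For $\mathbb{E}$ this follows from Corollary~\ref{normal}, because multiplication in $\pi_1(\mathbb{E},\ast)$ is discontinuous in the quotient topology \cite{Fa}. Now suppose $\pi_1(\mathbb{T},\ast)$ were a Polish group without arcs. It contains $\pi_1(\mathbb{E},\ast)$ and is the union of the countably many sets $[\lambda]^i\pi_1(\mathbb{E},\ast)[\lambda]^j$ \cite[Lemmas 2.2 \& 2.4]{BF}. By Pettis' theorem, $\pi_1(\mathbb{E},\ast)$ would be an open subgroup. Proposition~\ref{build} would then give a simply connected Baire lifting space over $\mathbb{E}$.
\end{remark}

\begin{remark}\label{notquotient}
For non-normal $H$, the topology of $F_H$ cannot be replaced by the quotient topology in Theorem~\ref{main}(c), even for compact lifting spaces over $\mathbb{E}$.

Let $C$ be the set of finite and infinite sequences of integers. Topologize it by declaring the set of extensions of each finite sequence to be open and closed. Then $C$ is a Cantor set on which $\mathbb{Z}^\mathbb{N}$ acts continuously by termwise addition, and the infinite sequences form a single orbit $O$. Partition $\{0,1,2,\dots\}$ into infinite sets $I_1,I_2,\dots$, and let $D_j$ be the set of finite sequences with length in $I_j$. For $j\leqslant0$, choose pairwise disjoint countable dense sets $D_j\subseteq O$. All the $D_j$ are countable, dense and disjoint, so a back-and-forth argument yields $h\in\Homeo(C)$ with $D_jh=D_{j-1}$ for all $j\in\mathbb{Z}$.

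Let $\ell_1$ act on $C$ by $h$, and let a loop in $C_2\cup C_3\cup\cdots$ act by its sequence of winding numbers. This action of $\pi_1(\mathbb{E},\ast)$ is transitive, and it is continuous by Lemma~\ref{local}. So $C$ is the fiber of a compact lifting space $E$ over $\mathbb{E}$. Choose $e\in O$ and $y_j\in D_j$, $j\geqslant1$, with $y_j\rightarrow e$. A loop $\alpha$ with $e\alpha=y_j$ traverses $C_1$ at least $j$ times, whereas the loops in a convergent sequence traverse $C_1$ a bounded number of times. Hence $\{y_j\mid j\geqslant1\}$ is closed in the quotient topology, but not in $C$. In particular, $E$ is not a quotient of its based path space under the endpoint map, so the classification up to homeomorphism in \cite{BM} does not apply to it.
\end{remark}

\begin{remark}
Theorem~\ref{fibers} leaves open the case of finitely many components. We do not know whether a lifting space over a Peano continuum can have a nondegenerate continuum, such as the pseudo-arc, as its fiber. By Corollary~\ref{compact}, its group could not be normal.
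\end{remark}

\end{document}
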